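\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Pe}{\mathbf{P_e}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\C}{\mathfrak{C}}
\renewcommand{\phi}{\varphi}

\title{Equivalents of NOTOP without tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of the theorem of Laskowski and Ulrich that, for
countable, superstable theories, NOTOP is equivalent to linear NOTOP, to V-DI,
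and to the conjunction of $\Pe$-NDOP and (countable) PMOP. The main step is that
a model is atomic over any maximal pair of subsets independent over a relatively
saturated submodel. This takes the place of dull pairs, na-substructures and tree
decompositions. We also obtain PMOP without the theory of stable systems.
\end{abstract}

\section{Introduction}

Shelah's Main Gap theorem sorts the countable, complete theories by a short list
of dividing lines. The first is superstability. The second, NDOP, decides whether
the a-models of a superstable theory can be rebuilt from trees of small
submodels. To pass from a-models to arbitrary models, Shelah
\cite[Chapter~XII]{Sh} needed a third, which measures how much can be coded by
omitting a type.

\begin{Definition}
A type $p(x,y,z)$ in finitely many variables, with $\lg(y)=\lg(z)$, \emph{codes}
a relation $R\subseteq\lambda^2$ if there are a model $N$ and tuples
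$(a_\alpha:\alpha<\lambda)$ from $N$ such that $N$ realizes
$p(x,a_\alpha,a_\beta)$ exactly when $R(\alpha,\beta)$. The theory has
\emph{OTOP} if a single type codes every binary relation on every infinite
cardinal. It has \emph{linear OTOP} if a single type codes $\le$ on every
infinite cardinal. \emph{NOTOP} and \emph{linear NOTOP} are the negations.
\end{Definition}

For a long time NOTOP was studied mainly alongside NDOP, as in
\cite{Sh,Hart,ShBue}. Laskowski and Ulrich \cite{LU} determined what it means on
its own. The remaining terms in their theorem are defined in Sections 2--4.

\begin{Theorem}[Laskowski--Ulrich]\label{main}
For $T$ countable and superstable, these five properties are equivalent:
\begin{enumerate}
\item V-DI;
\item $\Pe$-NDOP and PMOP;
\item $\Pe$-NDOP and countable PMOP;
\item linear NOTOP;
\item NOTOP.
\end{enumerate}
\end{Theorem}

The implication $(5)\Rightarrow(1)$ goes back to Shelah and Hart. It is quoted in
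\cite{LU}, and we quote it too (Fact~\ref{classical}). The work of \cite{LU} lies
in the other implications. There, $(3)\Rightarrow(1)$ rests on a theory of dull
pairs, on na-substructures and on the 3-model lemma. The proof of
$(1)\Rightarrow(4)$ adds tree decompositions of arbitrary models, a forcing
argument and the Erd\H{o}s--Rado theorem. We use none of these tools. Both V-DI
and linear NOTOP will follow quickly from one statement, which is proved by
minimizing ranks.

\begin{Theorem}\label{pair}
Assume $\Pe$-NDOP and countable PMOP. Let $M_0\preceq N$, and suppose that every
type over a countable subset of $M_0$ that is realized in $N$ is realized in
$M_0$. Let $(M_1,M_2)$ be a maximal pair of subsets of $N$ that contain $M_0$ and
are independent over it. Then $M_1$ and $M_2$ are models, and $N$ is atomic over
$M_1M_2$.
\end{Theorem}

To get PMOP, \cite{LU} follows \cite{Sh,Hart} in extending a
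$\mathcal P^-(n)$-stable system to a saturated one and applying the theory of
domination and relative stationarity over such systems. We keep the induction on
cardinality from those proofs. For its countable case we use only an elementary
extension and a short lemma on conjugates.

\medskip
\centerline{\bf Standing hypothesis: $T$ is complete and superstable, and its
language $L$ is countable.}
\medskip

Section~2 recalls V-DI, and Section~3 derives PMOP from it. Section~4 derives
$\Pe$-NDOP. The two lemmas of that section come from \cite{LU} and \cite{Borel},
and we prove them in full. Theorem~\ref{pair} is proved in Section~5 and
Theorem~\ref{main} in Section~6. Textbook facts are collected in the Appendix. No
result of \cite{LU} is assumed. The tree decomposition theorem of \cite{LU} is a
separate result, which we neither use nor reprove.

We work in a monster model $\C$. Lower case letters denote finite tuples, and
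$c\in X$ means that the coordinates of $c$ lie in $X$. We write $A\ind{C}B$ for
non-forking independence. An \emph{a-model} is a model realizing every strong
type over each of its finite subsets.

\section{Independent triples and V-DI}

The following notion of domination is Harrington's; see \cite{Hart,LU}.

\begin{Definition}
An \emph{independent triple} $\Abar=(A_0,A_1,A_2)$ consists of sets with
$A_0\subseteq A_1\cap A_2$ and $A_1\ind{A_0}A_2$. For two such triples,
$\Abar\sqsubseteq\Bbar$ means that $A_i\subseteq B_i$ for each $i$ and
$B_0\ind{A_0}A_1A_2$.\footnote{The two further conditions listed in \cite{LU}
follow from $B_1\ind{B_0}B_2$.} A tuple $c$ is \emph{$V$-dominated} by $\Abar$ if
$c\ind{A_1A_2}B_1B_2$ whenever $\Abar\sqsubseteq\Bbar$. The theory has
\emph{V-DI} if $\tp(c/A_1A_2)$ is isolated whenever $c$ is $V$-dominated by
$\Abar$.
\end{Definition}

Say that $\psi(x)$ \emph{decides} $\phi(x,y)$ over $B$ if, for each $b\in B$, it
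implies $\phi(x,b)$ or implies $\neg\phi(x,b)$. A type over $B$ is
\emph{$\ell$-isolated} if for each $\phi$ it contains a formula deciding $\phi$
over $B$. The type $\tp(c/B)$ is \emph{a-isolated} if it is implied by
$\stp(c/b)$ for some $b\in B$.

\begin{Fact}\label{V}
Let $\Mbar$ be an independent triple of models.
\begin{enumerate}
\item {\rm\cite[Lemma~2.6]{Hart}} Every realization of an $\ell$-isolated type
over $M_1M_2$ is $V$-dominated by $\Mbar$.
\item {\rm\cite[XII.2.11]{Sh}} If the $M_i$ are a-models, then every a-isolated
type over $M_1M_2$ is $\ell$-isolated.
\end{enumerate}
\end{Fact}

The next fact is needed only in the last line of the proof of Theorem~\ref{main}.

\begin{Fact}[{\cite[XII, \S4]{Sh}, \cite[pp.~122--124]{Hart}}]\label{classical}
A countable, superstable theory with NOTOP has V-DI.
\end{Fact}

\begin{Remark}\label{fo}
We regard any $X\subseteq\C$ as a structure with a relation for each $L$-formula,
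often expanded by predicates for subsets. Elementary extensions are taken inside
$\C$. That three predicates form an independent triple of models is an elementary
property, since independence says that $\tp(M_1/M_2)$ is finitely satisfiable in
$M_0$. For a definable $B\subseteq X$, the statement that $\psi(x,b)$ decides
$\phi$ over $B$ is a first order property of $b$. So formulas witnessing
isolation or $\ell$-isolation over $B$ continue to do so over the interpretation
of $B$ in an elementary extension.
\end{Remark}

\section{PMOP from V-DI}

\begin{Definition}
\emph{PMOP} says that for each independent triple $\Mbar$ of models, some model
is constructible over $M_1M_2$. \emph{Countable PMOP} says this for triples of
countable models.
\end{Definition}

We prove PMOP by induction on cardinality. The following sets are the ones that
arise along the way.

\begin{Definition}
A \emph{tower of height $0$} is a set $B_0=M_1M_2$, where $\Mbar$ is an
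independent triple of models. A \emph{tower of height $k+1$} is a set
$B_{k+1}=B_k\cup P_{k+1}$, where $B_k$ is a tower of height $k$ and $P_{k+1}$ is
a model with a given construction over an elementary substructure of $B_k$.

As a structure, $B_k$ has predicates for $M_0,M_1,M_2,P_1,\dots,P_k$. It also has
unary functions $f_n$ $(n<\omega)$ that list, for each constructed element, the
parameters of its isolating formula, and are otherwise the identity. For
$S\subseteq\{1,\dots,k\}$, put $B(S)=B_0\cup\bigcup_{j\in S}P_j$.
\end{Definition}

By Lemma~\ref{up}, the substructure over which $P_j$ is constructed is
$B_{j-1}\cap P_j$.

\begin{Lemma}\label{tower}
Let $B_k$ be a tower.
\begin{enumerate}
\item Every $C\preceq B_k$ is a tower.
\item $B_k$ is atomic over each $B(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Intersect all the predicates with $C$. By elementarity, the $C\cap M_i$ form
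an independent triple of models, each $C\cap P_j$ is a model, and
$C\cap B_{j-1}\cap P_j\preceq C\cap B_{j-1}$. As $C$ is closed under the $f_n$,
the construction of $P_j$ restricts to a construction of $C\cap P_j$ over
$C\cap B_{j-1}\cap P_j$.

(2) By Lemma~\ref{up}, the constructions of $P_1,\dots,P_k$ concatenate to a
construction of $B_k$ over $B_0$. Each $P_j$ is closed under the $f_n$, hence so
is $B(S)$. Apply Fact~\ref{isol}(3).
\end{proof}

The next lemma lets us trade a whole model for a single conjugate. It does the
job done in earlier proofs by relative stationarity (\cite[XII.3.5]{Sh},
\cite{Hart}).

\begin{Lemma}\label{conj}
Let $P$ be a model and let $\tp(c/BP)$ be $\ell$-isolated. Suppose $E\subseteq P$
and $Bc\ind{E}P$. If $\sigma$ is an elementary map on $BPc$ fixing $P$ pointwise,
then
\[ \tp(c/B\,E\,\sigma(Bc))\vdash\tp(c/BP). \]
\end{Lemma}

\begin{proof}
By Fact~\ref{dom}(2,3), $B$ dominates $Bc$ over $P$, and hence over $E$. Let $c'$
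realize the type on the left. Since $Bc$ has the same strong type over $E$ as
$\sigma(Bc)$, so does $Bc'$. In particular $B$ dominates $Bc'$ over $E$, so
$B\ind{E}P$ gives $Bc'\ind{E}P$. Strong types are stationary, so
$\tp(Bc'/P)=\tp(Bc/P)$.
\end{proof}

We also need the usual transitivity of $\ell$-isolation, with control of the
parameters. Call $D$ \emph{tight over $B$} if, for every $c\in D$ and every
$\phi(x,y)$, some formula in $\tp(c/B\cap D)$ decides $\phi$ over $B$.

\begin{Lemma}\label{trans}
Suppose $D$ is tight over $BP$, $E$ is tight over $B$, and
$D\cap P\subseteq E\subseteq P$. Then $D\cup E$ is tight over $B$.
\end{Lemma}

\begin{proof}
Fix $c\in D$, $e\in E$ and $\phi(xz,y)$. Choose a formula $\psi(x,b,e')$ true of
$c$, with $b\in B\cap D$ and $e'\in P\cap D\subseteq E$, that decides
$\phi(x,zy)$ over $BP$. Choose $\rho(zz')\in\tp(ee'/B\cap E)$ deciding over $B$
the two formulas
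\[ \chi^{\pm}(zz',wy):=\forall x\,(\psi(x,w,z')\rightarrow\pm\phi(xz,y)). \]
Then $\exists z'(\rho(zz')\wedge\psi(x,b,z'))$ is true of $ce$ and decides $\phi$
over $B$.
\end{proof}

\begin{Proposition}\label{countable}
Assume V-DI. Then every $\ell$-isolated type over a countable tower $B_k$ is
isolated.
\end{Proposition}

\begin{proof}
Let $\tp(c_0/B_k)$ be $\ell$-isolated. Take a model $N\supseteq B_kc_0$, expanded
by the predicates and functions of the tower (the latter acting trivially off
$B_k$). Let $N^*$ be an $\aleph_1$-saturated elementary extension, and write
$X^*$ for the interpretation in $N^*$ of a definable set $X$. For $j\le k$, call
a countable $D\subseteq N^*$ \emph{$j$-good} if it is tight over $B(S)^*$ for
every $S\subseteq\{1,\dots,j\}$.

\medskip\noindent{\bf Claim.} Every $j$-good set is atomic over $B_j^*$.
\medskip

The Claim suffices. Indeed, $B_kc_0$ is tight over each $B(S)$, by
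Lemma~\ref{tower}(2) and Lemma~\ref{trans} with $E=P=B_k$. So it is $k$-good by
Remark~\ref{fo}. Thus $\tp(c_0/B_k^*)$ is isolated. It is implied by
$\tp(c_0/B_k)$, which is therefore isolated by compactness.

We prove the Claim by induction on $j$. For $j=0$ it follows from Fact~\ref{V}(1)
and V-DI. Let $j>0$, let $D$ be $j$-good, and put $B=B_{j-1}^*$ and $P=P_j^*$.
Choose a countable $N'\preceq N^*$ containing $D$, and put $B'=B\cap N'$ and
$P'=P\cap N'$. We first note:
\begin{quote}
$(\dagger)$\quad Let $\phi(y)$ be an $L(P')$-formula and $\chi(y)$ a
parameter-free formula of the structure $B$. If some tuple from $B'$ satisfies
both, then so does some tuple from $B'\cap P'$.
\end{quote}
This is a first order scheme about $N'$, so it may be checked in $N$. There, a
tuple from $P_j$ has its type over $B_{j-1}$ isolated by a formula over
$B_{j-1}\cap P_j$. So the trace of an $L(P_j)$-formula on $B_{j-1}$ is definable
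over $B_{j-1}\cap P_j$, and $(\dagger)$ follows from
$B_{j-1}\cap P_j\preceq B_{j-1}$.

\smallskip\emph{Step 1: copy $D$ into $P$.} There is an $L$-elementary map
$\sigma:N'\to P$ that fixes $P'$ pointwise and restricts to an elementary
embedding of the structure $B'$ into the structure $B$. By saturation, it is
enough to satisfy finitely many of these requirements. They amount to an
$L(P')$-formula $\phi(u,b)$ and a formula $\chi(b)$ of $B$, where $u\in N'$ and
$b\in B'$. Apply $(\dagger)$ to $\exists x\,\phi(x,y)$ and $\chi(y)$, and then
choose a witness for $x$ in the model $P'$.

\smallskip\emph{Step 2: $D\cup\sigma(D)$ is $(j-1)$-good.} Let
$S\subseteq\{1,\dots,j-1\}$. Membership in $B(S)^*$, and deciding a formula over
$B(S)^*$, are expressible in the structure $B$. So $\sigma(D)$ is tight over
$B(S)^*$, because $D$ is. Also $D$ is tight over $B(S)^*P=B(S\cup\{j\})^*$, and
$D\cap P\subseteq\sigma(D)\subseteq P$. Now apply Lemma~\ref{trans}.

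\smallskip\emph{Step 3: isolation.} Fix $c\in D$. By tightness, $\tp(c/B'P')$ is
$\ell$-isolated and $\tp(c/(BP)\cap D)\vdash\tp(c/BP)$. In particular $\tp(c/BP)$
does not fork over $(BP)\cap D$, so superstability gives a finite $e\in P\cap D$
with $c\ind{B'e}P'$. By $(\dagger)$ we have $B'\ind{B'\cap P'}P'$. Hence
$B'c\ind{E}P'$ for $E=(B'\cap P')e$. Since $B'E\sigma(B')\subseteq Be$,
Lemma~\ref{conj} yields
\[ \tp(c/B\,e\,\sigma(c))\vdash\tp(c/B'P')\vdash\tp(c/BP). \]
The tuple $c\,e\,\sigma(c)$ lies in $D\cup\sigma(D)$, which is atomic over $B$ by
Step~2 and induction. So the type on the left is isolated. Its parameters lie in
$BP=B_j^*$, so $\tp(c/B_j^*)$ is isolated.
\end{proof}

\begin{Theorem}\label{pmop}
Assume V-DI. Then there is a constructible model over every tower. In particular,
$T$ has PMOP.
\end{Theorem}

\begin{proof}
We use induction on the cardinality $\kappa$ of the tower $B$, for all heights at
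once. If $B$ is countable, take a countable $\ell$-atomic model over $B$
(Fact~\ref{dom}(1)). It is atomic by Proposition~\ref{countable}, hence
constructible.

Otherwise write $B=B^\kappa$ as the union of a continuous elementary chain
$(B^\alpha:\alpha<\kappa)$ of substructures of size less than $\kappa$. These are
towers by Lemma~\ref{tower}(1). We build models $N^\alpha$ $(\alpha\le\kappa)$,
with constructions over $B^\alpha$ that end-extend one another. The inductive
hypothesis provides $N^0$. Given $N^\alpha$, the set $B^{\alpha+1}\cup N^\alpha$
is a tower of size less than $\kappa$, so some model $N^{\alpha+1}$ is
constructible over it. At limits take unions. By Lemma~\ref{up}, the construction
of $N^\alpha$ remains a construction over every later $B^\beta$. So the
concatenated sequences are constructions as required, and $N^\kappa$ is
constructible over $B$.
\end{proof}

\section{$\Pe$ and $\Pe$-NDOP}

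The class $\Pe$ is defined in \cite{LU}, where the idea is credited to Baisalov.
Restricting NDOP to a class of regular types comes from \cite{PNDOP}.

\begin{Definition}
An \emph{e-type} is a non-isolated, stationary type of weight one over a finite
set. A regular type belongs to $\Pe$ if some e-type is non-orthogonal to it.

A \emph{DOP witness} for a regular type $r$ consists of an independent triple
$\Mbar$ of a-models and a model $M_3$, a-prime over $M_1M_2$, such that $r$ is
based on $M_3$ and orthogonal to both $M_1$ and $M_2$. The theory has
\emph{$\Pe$-NDOP} if no member of $\Pe$ has a DOP witness.
\end{Definition}

By Fact~\ref{reg}(1), $\Pe$ is closed under non-orthogonality of regular types.
The first lemma is from \cite[\S4]{LU}, and our proof is a variant of the one
there.

\begin{Lemma}\label{always}
If $d$ is finite and $\stp(c/d)$ is orthogonal to every member of $\Pe$, then
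$\tp(c/d)$ is isolated.
\end{Lemma}

\begin{proof}
Choose an a-model $K_0\ni d$ with $c\ind{d}K_0$. Take
$K_0\preceq\dots\preceq K_n$ and $(b_i:i<n)$ from Fact~\ref{reg}(4), so no
$\tp(b_i/K_i)$ is in $\Pe$. We show by induction on $i$ that each $a\in K_i$ has
isolated type over some finite $e$ with $d\subseteq e\subseteq K_0$. Taking
$a=c$, the Open Mapping Theorem then finishes the proof.

For $i=0$ take $e=da$. Suppose $a$ lies in $K_{i+1}$ but not in $K_i$. As $b_i$
dominates $a$ over $K_i$, the type $\tp(a/K_i)$ has weight one and is
non-orthogonal to $\tp(b_i/K_i)$. It is based and stationary on some $a'\in K_i$.
Choose $e$ for $a'$ by induction. Then $\tp(a/a'e)$ is isolated, for otherwise it
would be an e-type showing $\tp(b_i/K_i)\in\Pe$. So $\tp(a/e)$ is isolated.
\end{proof}

The second lemma is a case of \cite[Lemma~1.5]{Borel}.

\begin{Lemma}\label{finite}
Let $\Mbar$ be an independent triple and $d$ a finite tuple. If $p\in S(d)$ is
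stationary and orthogonal to $M_1$ and $M_2$, then $p|de\vdash p|dM_1M_2$ for
some finite $e\in M_1M_2$.
\end{Lemma}

\begin{proof}
Choose $e_2\in M_2$ with $d\ind{M_1e_2}M_2$, and then $e_1\in M_1$ with
$de_2\ind{e_1}M_1$. By transitivity, $dM_1\ind{M_0e_2}M_2$. Since $p\perp e_1$
and $p\perp M_0e_2$, two applications of Fact~\ref{orth} give
$p|de_1e_2\vdash p|dM_1e_2\vdash p|dM_1M_2$.
\end{proof}

\begin{Proposition}\label{ndop}
V-DI implies $\Pe$-NDOP.
\end{Proposition}

\begin{proof}
Suppose $\Mbar,M_3$ is a DOP witness for $r$, and $p\in S(d)$ is an e-type
non-orthogonal to $r$. Conjugating $p$ over a finite subset of $M_3$ on which $r$
is based and stationary, we may assume $d\in M_3$. By Fact~\ref{reg}(1), $p$ is
orthogonal to $M_1$ and $M_2$. So by Lemma~\ref{finite}, some $c$ in the a-model
$M_3$ realizes $p|dM_1M_2$. Now $\tp(cd/M_1M_2)$ is a-isolated, hence isolated by
Fact~\ref{V} and V-DI. Thus $p|dM_1M_2$ is isolated. By the Open Mapping Theorem
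so is $p$, a contradiction.
\end{proof}

\section{Full triples}

\begin{Definition}
An independent triple $\Mbar$ of subsets of a model $N$ is \emph{full in $N$} if
\begin{enumerate}
\item[(a)] $M_0\preceq N$, and every type over a countable subset of $M_0$ that
is realized in $N$ is realized in $M_0$; and
\item[(b)] for $\{i,j\}=\{1,2\}$, every $e\in N$ with $e\ind{M_i}M_j$ lies in
$M_i$.
\end{enumerate}
\end{Definition}

Clause (b) says exactly that $(M_1,M_2)$ is maximal as in Theorem~\ref{pair}. So
if $M_0$ satisfies (a), Zorn's Lemma extends any two $M_0$-independent subsets of
$N$ to a full triple.

The rank arguments in this section descend from the proofs of the 3-model lemma
(\cite[Chapter~XI]{Sh}, \cite{ShBue}, \cite[\S8.3]{Pillay}). One like that of
Lemma~\ref{reflect}(2) also appears in \cite[\S4.1]{LU}. What keeps them short
here is that only parameters from $M_1M_2$ ever have to be moved into $M_1$, and
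the saturation of $M_0$ is enough for this.

\begin{Lemma}\label{reflect}
Let $\Mbar$ be full in $N$.
\begin{enumerate}
\item If $C\subseteq M_1$ is countable and $a\in M_1M_2$, then $\tp(a/C)$ is
realized in $M_1$.
\item $M_1$ and $M_2$ are elementary submodels of $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $a=a_1a_2$ with $a_i\in M_i$. Choose a countable $K\preceq M_0$ with
$Ca_1\ind{K}M_0$, so that $Ca_1\ind{K}M_2$. Let $a_2'\in M_0$ realize
$\tp(a_2/K)$. By stationarity, $a_2'$ and $a_2$ have the same type over $Ca_1$.

(2) Given a consistent formula over $M_1$, choose a consistent $\theta(x,m)$ over
$M_1$ that implies it and has least $R^\infty$-rank. Let $e\in N$ satisfy
$\theta(x,m)$. If $e\notin M_1$, then $e$ forks with $M_2$ over $M_1$. So some
$\theta'(x,a)\in\tp(e/M_1M_2)$ implies $\theta(x,m)$ and has smaller rank.
Realizing $\tp(a/m)$ in $M_1$ contradicts the choice of $\theta$. So $e\in M_1$,
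and the Tarski--Vaught test applies. The case of $M_2$ is symmetric.
\end{proof}

Say that a formula or type \emph{meets} a regular type $r$ if it extends to a
stationary type, over any set, that is non-orthogonal to $r$. By
Fact~\ref{reg}(1), this depends only on the non-orthogonality class of $r$. The
next two lemmas pull in opposite directions.

\begin{Lemma}\label{none}
Let $\Mbar$ be full in $N$, and let $r$ be regular and non-orthogonal to $M_1$.
Then some formula $\theta$ over $M_1$ meets $r$, although $\tp(e/M_1M_2)$ does
not meet $r$ for any $e\in\theta(N)$.
\end{Lemma}

\begin{proof}
Choose a countable $K\preceq M_1$ with $r\not\perp K$. Among the formulas over
$M_1$ that meet $r$, let $\theta$ have least rank. Suppose $e\in\theta(N)$ and
$\tp(e/M_1M_2)$ meets $r$. Then $e\notin M_1$, so $e$ forks with $M_2$ over
$M_1$. Hence some $\theta'(x,a)\in\tp(e/M_1M_2)$ has smaller rank than $\theta$,
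and this formula meets $r$. By Lemma~\ref{reflect}(1), some $a'\in M_1$ realizes
$\tp(a/K)$. Then $\theta'(x,a')$ meets a conjugate of $r$ over $K$, so it meets
$r$ by Fact~\ref{reg}(3). This contradicts the choice of $\theta$.
\end{proof}

\begin{Lemma}\label{some}
Suppose $K\preceq N$, $K\subseteq D\subseteq N$, $c\in N$ and $c\ind{K}D$. Let
$r$ be regular and non-orthogonal to $\tp(c/K)$, and let $\theta$ be a formula
over $K$ that meets $r$. Then $\tp(e/D)$ meets $r$ for some $e\in\theta(N)$.
\end{Lemma}

\begin{proof}
Suppose not, and put $X=\theta(N)$. Take an a-model $K'\succeq K$ on which $r$ is
based, and over which there is a type $q\not\perp r$ containing $\theta$. By
Fact~\ref{reg}(3) we are free to conjugate $K',r,q$ over $K$, so we may assume
$K'\ind{K}N$. Then $c\ind{K'}D$, and $\tp(c/K')\not\perp r$.

By Fact~\ref{reg}(2), some realization $b$ of $r|K'$ forks with $c$ over $K'$.
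Choose it with $b\ind{K'c}D$, so that $b\ind{K'}D$. No member of $X$ has a type
over $D$ that meets $r$. Adjoining these members one at a time, we get
$b\ind{K'}DX$. By Fact~\ref{reg}(2) again, some realization $e$ of $q$ forks with
$b$ over $K'$. Thus, over $F=K'DX$, the tuple $b$ realizes a regular type and
forks with each of $c$ and $e$.

On the other hand, $\tp(K'e/N)$ is finitely satisfiable in $KX$. For suppose
$\phi(k,e)$ holds, where $k\in K'$ and $\phi$ is over $N$. Since $K'\ind{K}N$,
some $k_0\in K$ satisfies $\exists y(\theta(y)\wedge\phi(k_0,y))$, and the model
$N$ contains a witness, which lies in $X$. So $N\ind{KX}K'e$, whence $c\ind{F}e$.
This contradicts the fact that $\tp(b/F)$ has weight one.
\end{proof}

Together with Lemma~\ref{reflect}(2), the following gives Theorem~\ref{pair}.

\begin{Theorem}\label{atomic}
Assume $\Pe$-NDOP and countable PMOP. If $\Mbar$ is full in $N$, then $N$ is
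atomic over $A=M_1M_2$.
\end{Theorem}

\begin{proof}
The isolated types are dense over $A$. Indeed, the parameters of a consistent
formula over $A$ lie in a countable elementary substructure of $(N,M_0,M_1,M_2)$.
By countable PMOP, the formula has an isolated completion over the resulting
triple. The isolating formula is complete over $A$ by Remark~\ref{fo}.

Consequently the isolated types are dense over $Ad$ whenever $\tp(d/A)$ is
isolated. Adding witnesses from $N$ one at a time, we see that every such
$d\in N$ lies in a countable $K\preceq N$ that is atomic over $A$.

Fix $c\in N$. Among all $d\in N$ with $\tp(d/A)$ isolated, choose one minimizing
$R^\infty(c/Ad)$. Enlarge $d$ by a tuple from $A$ so that $c\ind{d}A$, and put
$p=\stp(c/d)$.

\medskip\noindent{\bf Claim 1.} $p$ is orthogonal to $M_1$ and to $M_2$.
\medskip

Otherwise, by symmetry and Fact~\ref{reg}(2), some regular $r$ is non-orthogonal
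to both $p$ and $M_1$. Take $\theta$ from Lemma~\ref{none}. Choose $K\preceq N$
atomic over $A$ and containing $d$ and the parameters of $\theta$. The minimality
of the rank gives $c\ind{Ad}K$, so $c\ind{d}AK$. By Lemma~\ref{some} with $D=AK$,
there is $e\in\theta(N)$ such that $\tp(e/AK)$ meets $r$. Then $\tp(e/A)$ meets
$r$, contrary to the choice of $\theta$.

\medskip\noindent{\bf Claim 2.} $p$ is orthogonal to every member of $\Pe$.
\medskip

Let $(N^*,M_0^*,M_1^*,M_2^*)$ be an $\aleph_1$-saturated elementary extension of
$(N,M_0,M_1,M_2)$. The $M_i^*$ form an independent triple of a-models. Since
$\tp(M_i^*/N)$ is finitely satisfiable in $M_i$, Claim~1 and Fact~\ref{orth} show
that $p$ is orthogonal to $M_1^*$ and $M_2^*$. By Remark~\ref{fo},
$\tp(d/M_1^*M_2^*)$ is isolated, so $d$ lies in some $M_3$ that is a-prime over
$M_1^*M_2^*$. If $p$ were non-orthogonal to a member of $\Pe$, then by
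Fact~\ref{reg}(2) it would be non-orthogonal to some $r\in\Pe\cap S(M_3)$. By
Fact~\ref{reg}(1), $r$ would be orthogonal to $M_1^*$ and $M_2^*$. So $r$ would
have a DOP witness, which proves Claim~2.

\medskip
Finally, let $c'$ realize $p$ with $c'\ind{d}Ac$. Then $c\ind{d}Ac'$, and
$\tp(c/dc')$ is stationary. By Claim~1 and Lemma~\ref{finite}, there is $e\in A$
with $\tp(c/dc'e)\vdash\tp(c/dc'A)$. The first of these types is isolated by
Claim~2 and Lemma~\ref{always}, hence so is the second. By the Open Mapping
Theorem, $\tp(c/Ad)$ is isolated. As $\tp(d/A)$ is isolated, so is $\tp(c/A)$.
\end{proof}

\section{Linear NOTOP and the equivalences}

We apply Theorem~\ref{atomic} twice. First we are given a triple, and choose a
model in which it is full.

\begin{Proposition}\label{vdi}
$\Pe$-NDOP and countable PMOP together imply V-DI.
\end{Proposition}

\begin{proof}
Let $c$ be $V$-dominated by $\Abar$. Choose $\aleph_1$-saturated models
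$M_0\supseteq A_0$, $M_1\supseteq M_0A_1$ and $M_2\supseteq M_0A_2$, in this
order, with $M_0\ind{A_0}A_1A_2$, $M_1\ind{M_0A_1}A_2$ and $M_2\ind{M_0A_2}M_1$.
Then $\Abar\sqsubseteq\Mbar$. Let $N$ be an $\ell$-atomic model over $M_1M_2c$.

We check that $\Mbar$ is full in $N$. Clause (a) holds by saturation. Suppose
$e\in N$ and $e\ind{M_1}M_2$. Then $\Abar\sqsubseteq(M_0,M_1e,M_2)$, so
$c\ind{M_1M_2}e$, and therefore $e\ind{M_1}M_2c$. By Fact~\ref{dom}(2),
$e\ind{M_1}N$, so $e\in M_1$. The other half of (b) is symmetric.

By Theorem~\ref{atomic}, $\tp(c/M_1M_2)$ is isolated. It does not fork over
$A_1A_2$, so $\tp(c/A_1A_2)$ is isolated by the Open Mapping Theorem.
\end{proof}

Next we are given a model, and choose a full triple in it. As in \cite[\S6]{LU},
the contradiction comes from moving an isolating formula to a pair that is in the
wrong order.

\begin{Proposition}\label{linear}
Assume $\Pe$-NDOP and countable PMOP. Then no type codes $\le$ on
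$\lambda=(2^{\aleph_0})^+$. In particular, $T$ has linear NOTOP.
\end{Proposition}

\begin{proof}
Suppose $N$ realizes $p(x,a_\alpha,a_\beta)$ exactly when $\alpha\le\beta$, for
$\alpha,\beta<\lambda$. The $a_\alpha$ are then distinct. Since $T$ is
$2^{\aleph_0}$-stable, we may pass to an indiscernible subsequence of length
$\lambda$ \cite[I.2.8]{Sh}. Put $I_\gamma=\{a_\alpha:\alpha<\gamma\}$. By
indiscernibility, the $a_\alpha$ with $\alpha\ge\omega$ are independent over
$I_\omega$.

Closing off in $\omega_1$ steps, choose $M_0\preceq N$ of size $2^{\aleph_0}$,
containing $I_\omega$, such that:
\begin{quote}
$(*)$\quad For all countable $K\subseteq M_0$, all $s\in N$ and all
$\alpha<\lambda$, there are $s'$ and $\beta$ with $s'a_\beta\in M_0$ and
$\tp(s'a_\beta/K)=\tp(sa_\alpha/K)$.
\end{quote}
In particular $M_0$ satisfies clause (a) of fullness. Choose an infinite
$\delta<\lambda$ so large that $M_0\ind{I_\delta}I_\lambda$, and that
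$\beta<\delta$ whenever $a_\beta\in M_0$. Transitivity gives
$a_\delta a_{\delta+1}\ind{I_\omega}M_0$, so $a_\delta\ind{M_0}a_{\delta+1}$.
Hence there is a full triple $(M_0,M_1,M_2)$ in $N$ with $a_\delta\in M_1$ and
$a_{\delta+1}\in M_2$.

By Theorem~\ref{atomic}, a realization of $p(x,a_\delta,a_{\delta+1})$ in $N$ has
isolated type over $M_1M_2$. So there are $t\in M_1$, $s\in M_2$ and a consistent
formula with
\[ \psi(x,t,s)\vdash p(x,a_\delta,a_{\delta+1}). \]
Choose a countable $K\preceq M_0$ with $ta_\delta\ind{K}M_0$, so that
$ta_\delta\ind{K}M_2$. By $(*)$, some $s'a_\beta\in M_0$ has the same type over
$K$ as $sa_{\delta+1}$. By stationarity, these two tuples have the same type over
$ta_\delta$. So $\psi(x,t,s')$ is consistent and implies $p(x,a_\delta,a_\beta)$.
Therefore $N$ realizes $p(x,a_\delta,a_\beta)$, although $\beta<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
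Theorem~\ref{pmop} and Proposition~\ref{ndop} give $(1)\Rightarrow(2)$, and (3)
is a weakening of (2). Proposition~\ref{vdi} gives $(3)\Rightarrow(1)$, and
Proposition~\ref{linear} gives $(3)\Rightarrow(4)$. A type that codes every
relation codes $\le$, so $(4)\Rightarrow(5)$. Lastly, $(5)\Rightarrow(1)$ is
Fact~\ref{classical}.
\end{proof}

\appendix
\section{Appendix}

Everything here is standard; see \cite[Chapters III--V]{Sh} or \cite{Pillay}. We
use freely that $R^\infty$ is ordinal valued, that the rank of a type is the
least rank of a formula in it, and that an extension forks exactly when the rank
drops. A type that is finitely satisfiable in a set does not fork over it, and
the converse holds when the set is a model. A type over an a-model is based and
stationary on a finite subset. Tuples from an a-prime model over $A$ have
a-isolated types over $A$.

\subsection{Isolation and constructions}

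A set is \emph{atomic} over $A$ if all its tuples have isolated types over $A$. A
\emph{construction} of $C$ over $A\subseteq C$ is a well-ordering $(c_i)$ of
$C\setminus A$, together with formulas isolating the types $\tp(c_i/Ac_{<i})$.

\begin{Fact}\label{isol}
\begin{enumerate}
\item $\tp(cd/A)$ is isolated if and only if $\tp(d/A)$ and $\tp(c/Ad)$ are.
\item A constructible model over $A$ is atomic over $A$ and has size at most
$|A|+\aleph_0$. A countable model that contains $A$ and is atomic over $A$ is
constructible over $A$.
\item {\rm(Ressayre; see \cite[\S10.4]{Poizat})} Fix a construction of $C$ over
$A$. Suppose $A\subseteq C'\subseteq C$, and $C'$ contains the parameters of the
isolating formula of each element of $C'\setminus A$. Then $C$ is atomic over
$C'$.
\item {\rm(Open Mapping Theorem)} A type with an isolated non-forking extension
is isolated.
\end{enumerate}
\end{Fact}

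\begin{Lemma}\label{up}
Suppose $A\preceq B$ in the sense of Remark~\ref{fo}, and $C$ is constructible
over $A$. Then $C\cap B=A$, and the same sequence and formulas construct $BC$
over $B$.
\end{Lemma}

\begin{proof}
For $c\in C$, a formula isolating $\tp(c/A)$ also isolates $\tp(c/B)$, by
Remark~\ref{fo}. If $c\in B$, then $c$ is its only solution, so $c\in A$.
Moreover $\tp(C/A)\vdash\tp(C/B)$, which gives
$\tp(c_i/Ac_{<i})\vdash\tp(c_i/Bc_{<i})$.
\end{proof}

\subsection{$\ell$-isolation and domination}

A set is \emph{$\ell$-atomic} over $A$ if all its tuples have $\ell$-isolated
types over $A$. We say \emph{$B$ dominates $C$ over $E$} if $Y\ind{E}B$ implies
$Y\ind{E}C$ for every $Y$.

\begin{Fact}\label{dom}
\begin{enumerate}
\item Every set $A$ is contained in a model of size at most $|A|+\aleph_0$ that
is $\ell$-atomic over $A$.
\item If $M$ is a model and $C$ is $\ell$-atomic over $MB$, then $B$ dominates
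$BC$ over $M$.
\item If $E\subseteq P$, $BC\ind{E}P$, and $B$ dominates $BC$ over $P$, then $B$
dominates $BC$ over $E$.
\end{enumerate}
\end{Fact}

\subsection{Orthogonality and regular types}

\begin{Fact}[{\cite[X.1.1]{Sh}}]\label{orth}
Let $p$ be stationary and based on $D$. Suppose $E\subseteq D$, $p\perp E$ and
$D\ind{E}Y$. Then $p\perp EY$. If moreover $p\in S(D)$, then $p\vdash p|DY$.
\end{Fact}

\begin{Fact}\label{reg}
Let $p,q,r$ be stationary types.
\begin{enumerate}
\item Regular types have weight one. If $r$ has weight one and is non-orthogonal
to both $p$ and $q$, then $p\not\perp q$.
\item Suppose $p\not\perp q$ and $p$ is based on an a-model $K$. Then some
regular type in $S(K)$ is non-orthogonal to both. If $q$ is also based on $K$,
then each realization of $p|K$ forks over $K$ with some realization of $q|K$.
\item A regular type that is non-orthogonal to a model $K$ is non-orthogonal to
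each of its conjugates over $K$.
\item Given an a-model $K_0$ and a tuple $c$, there are a-models
$K_0\preceq\dots\preceq K_n$ with $c\in K_n$, and tuples $b_i\in K_{i+1}$, such
that $b_i$ dominates $K_{i+1}$ over $K_i$ and $\tp(b_i/K_i)$ is regular and
non-orthogonal to $\tp(c/K_0)$.
\end{enumerate}
\end{Fact}

Clause (4) restates the decomposition of $\tp(c/K_0)$ into regular types. The
a-prime model over $K_0c$ is a-prime over $K_0$ and finitely many independent
realizations $b_i$ of regular types, and one adjoins these one at a time.

\begin{thebibliography}{9}

\bibitem{Hart} B.~Hart, An exposition of OTOP, in \emph{Classification Theory
(Chicago, 1985)}, Lecture Notes in Math.\ 1292, Springer, 1987, 107--126.

\bibitem{Borel} M.~C.~Laskowski and S.~Shelah, Borel completeness of some
$\aleph_0$-stable theories, \emph{Fund.\ Math.}\ 229 (2015); arXiv:1211.0558.

\bibitem{PNDOP} M.~C.~Laskowski and S.~Shelah, $\mathbf P$-NDOP and
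$\mathbf P$-decompositions of $\aleph_\epsilon$-saturated models of superstable
theories, \emph{Fund.\ Math.}\ 229 (2015); arXiv:1206.6028.

\bibitem{LU} M.~C.~Laskowski and D.~S.~Ulrich, Equivalents of NOTOP,
arXiv:2505.00844 (2025).

\bibitem{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University
Press, 1996.

\bibitem{Poizat} B.~Poizat, \emph{A Course in Model Theory}, Springer, 2000.

\bibitem{Sh} S.~Shelah, \emph{Classification Theory}, second edition,
North-Holland, 1990.

\bibitem{ShBue} S.~Shelah and S.~Buechler, On the existence of regular types,
\emph{Ann.\ Pure Appl.\ Logic} 45 (1989), 277--308.

\end{thebibliography}
\end{document}
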